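# Multiscalar-torsion cosmology: integrable potentials from Noether symmetries of all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Liouville integrability of two-field scalar-torsion cosmology in a spatially flat FLRW universe. The coupling $F$ and the potential $V$ are arbitrary analytic functions, and the conservation laws may have any degree in the momenta. We prove that integrability forces $F^2V$ to be a finite sum of polynomials times exponentials. If $F^2V$ is bounded below, the model is integrable exactly when $F^2V$ is an open Toda potential of rank at most three or lies in one of three explicit families. Without this bound, one explicit class of sign-changing potentials remains undecided. One of the families requires conservation laws of unbounded degree, and we solve it in closed form.

## 1. Introduction

In teleparallel gravity the gravitational field is described by torsion. Coupling scalar fields to the torsion scalar gives models of inflation and dark energy that differ from their scalar-tensor counterparts [2]. Their field equations are nonlinear, so it is important to know which potentials make them integrable.

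Dialektopoulos, Leon and Paliathanasis [1] addressed this question for two fields by means of Noether point symmetries. They found seven families of symmetric potentials. For an exponential coupling, they showed that the constant and the exponential potential are Liouville integrable. Point symmetries give only conservation laws linear in the momenta, so this method cannot show that any other potential is non-integrable.

For one field, integrable potentials were collected in [3], and laws of degree at most three were analysed in [4]. Chiba and Houri [5] classified the linear laws of the Eisenhart lift, and named several fields and higher rank as open directions. For several fields there are classifications of linear laws [6–8], examples with quadratic laws [9], and integrable constructions [10].

Open Toda lattices [12,13] give further integrable cosmologies [3,11]. Kozlov and Treshchev [14] classified polynomially integrable systems with exponential interaction. They assume from the start that the potential is a sum of exponentials, that the kinetic energy is definite, and that the integrals exist at all energies. For indefinite metrics, Kovalevskaya exponents were computed in [15].

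In this work we assume nothing about the form of the potential or the degree of the laws, and we require conservation only on the Friedmann constraint. The proof borrows three ideas:

- the resonance calculation of [14];
- obstructions from monodromy along complex trajectories [16,17];
- Abel's elimination method, as used in web geometry [18].

Section 2 introduces the model and states the classification. Section 3 proves that the conditions are necessary. Section 4 gives the conservation laws and the analytic solution of the new family. Section 5 summarizes the results.

## 2. Multiscalar-torsion cosmology

The point-like Lagrangian of the model is [1]
$$
\mathcal L=\frac FN\Big(6a\dot a^2+\frac{a^3}{2}\big(\omega\dot\phi^2+\beta\dot\psi^2\big)\Big)+Na^3FV ,\qquad \omega\beta\neq0 .
$$
We let $F\neq0$ and $V$ be analytic functions of $(\phi,\psi)$ on a connected domain. Canonical fields have $\omega,\beta<0$, and $F=1$ is General Relativity. Choose $N=Fa^3$, call the time $\tau$, and set
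$$
x=3\ln a,\qquad y=\sqrt{-3\omega/4}\,\phi,\qquad z=\sqrt{-3\beta/4}\,\psi,\qquad U=\tfrac34F^2V .
$$
For a phantom field, $y$ or $z$ is imaginary. We write $\varphi=(y,z)$, $q=(x,\varphi)$, $p=(p_x,\mathbf p)$ and $\langle p,p\rangle=-p_x^2+p_y^2+p_z^2$. The field equations are Hamilton's equations on the level
$$
\mathcal H=\tfrac12\langle p,p\rangle+W=0,\qquad W=e^{2x}U(\varphi). \tag{1}
$$

A *conservation law* is a complex function $I(q,p)$ with $\dot I=0$ on $\mathcal H=0$. It must be polynomial in $p$, with coefficients that are finite sums of powers of $a$ times analytic functions of $\varphi$. Functions that agree on $\mathcal H=0$ are identified. These laws are the charges of velocity-dependent Noether symmetries. They include all charges of [1] except one for the constant potential, which contains $\ln a$.

The model is *integrable* if it has two laws that are independent and in involution on $\mathcal H=0$. This notion does not depend on the lapse.

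Consider the following potentials, up to complex Euclidean motions of the $(y,z)$-plane.

- **(T)** $W=\sum_{i=1}^r c_ie^{k_i\cdot q}$ with $r\le3$. Each $k_i$ has $x$-component $2$, and $2\langle k_i,k_j\rangle/\langle k_i,k_i\rangle$ is the Cartan matrix of a semisimple Lie algebra.
- **(C1)** $U=e^{2y}(c_0+c_1y+c_2z)$.
- **(C2)** $U=e^{2y}\big(c_0+c_1(z-by)+c_2e^{2bz}\big)$ with $b\neq0$.
- **(C3)** $U=c\,e^{2y}\big(y+\tfrac12n(n+1)z^2\big)$ with $n=1,2,3,\dots$

Give $y$ weight $2$ and $z$ weight $1$. Call $U$ *exceptional* if, up to such a motion, $U=e^{2y}A$ with $A$ a polynomial of odd weight $2m+1\ge3$ that contains the monomial $y^mz$.

**Theorem.** *The potentials (T), (C1), (C2) and (C3) are integrable. Every integrable $U\not\equiv0$ is one of these or is exceptional.*

**Corollary.** *The list (T), (C1), (C2), (C3) is complete in each of the following cases:*

1. *$F^2V$ is defined on the whole field plane and is bounded below or above, for example when $V\ge0$.*
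2. *$\omega,\beta>0$.*
3. *The model belongs to one of the seven families of [1]. The integrable members are then exactly those of type (T) with $r\le2$, of type (C1), or of type (C2) with $c_1=0$.*

*Proof.* If a real potential is exceptional, its exponent $2y$ is a real function of the fields. This is impossible in case 2. In case 1, the part of $A$ of highest weight is odd in $z$, so $U$ is unbounded in both directions. In case 3, $U=e^{\ell_1}f(\ell_2)$ with linear forms $\ell_1,\ell_2$. If this equals $e^{2y}A$, then $A$ is a polynomial in one linear form, so it is not exceptional. The last claim follows by inspecting the list. ∎

## 3. Noether symmetry analysis

An *exponential polynomial* is a finite sum of polynomials times exponentials of linear forms. We use three standard facts.

- **(F1)** Let $M(\partial)$ be a matrix of differential operators with constant coefficients, whose symbol $M(\xi)$ is injective for all complex $\xi$ outside a finite set $Z$. Then the solutions of $M(\partial)f=0$ are exponential polynomials of bounded degree with exponents in $Z$. If $Z$ is empty, $M$ has a left inverse with constant coefficients. This is the Nullstellensatz applied to the maximal minors.
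- **(F2)** Exponentials of algebraic functions with non-constant differences are linearly independent over the algebraic functions.
- **(F3)** If an algebraic function is expanded in powers of a parameter, the coefficients are algebraic functions of the other variables.

### 3.1 Conservation laws and their leading terms

Eliminating $p_x^2$ by (1) turns a law into a function of $q$ with values in the integral domain $\mathbb C[p]/\langle p,p\rangle$. Put
$$
L_j=\mathbf p\cdot\nabla_\varphi-2j\,p_x .
$$
Its symbol is multiplication by a linear form, so it is injective unless $j=0$ and $\xi=0$.

The scaling $x\to x+\sigma$, $p\to e^\sigma p$ splits a law into laws of definite weight $m$. In such a law, write the part of degree $m-2j$ in $p$ as $e^{2jx}I_j$. Then $\dot I=0$ reads $L_jI_j=\mathcal B_j(U,I_{j-1})$, where $\mathcal B_j$ is a bilinear differential expression with constant coefficients. By (F1), such a chain of equations can start only at $j=0$. Hence
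$$
I=P+\sum_{j\ge1}e^{2jx}I_j,\qquad L_0P=0 .
$$

By (F1), the *leading term* $P$ is polynomial in $\varphi$, and it is constant along the free null lines. Moreover, $P$ determines each $I_j$ as a differential polynomial in $U$, homogeneous of degree $j$, with coefficients polynomial in $\varphi$. So $P$ extends to a law exactly when $U$ satisfies a system of homogeneous differential equations with polynomial coefficients. The leading term of a Poisson bracket is the bracket of the leading terms.

**Lemma 1.** *An integrable model has laws $I_1,I_2$ with commuting, algebraically independent leading terms $P_1,P_2$. It also has a conserved series*
$$
\Pi=p_x+\sum_{j\ge1}e^{2jx}\Pi_j
$$
*that is algebraic over $\mathbb C(I_1,I_2)$. Each $\Pi_j$ is a differential polynomial in $U$ divided by a power of one polynomial $D(\varphi,p)\neq0$, and $D$ is constant along null lines.*

*Proof.* Take two independent commuting laws. The polynomials of degree at most $n$ in them span a space of dimension $\binom{n+2}2$. Their components of highest weight commute, have weight $O(n)$, and span a space of the same dimension. So for large $n$, two components of equal weight are not proportional. Their leading terms $P_1,P_2$ are then algebraically independent.

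The functions $P_1,P_2,p_x$ commute on the four-dimensional symplectic space of null lines with momentum. They therefore satisfy an irreducible homogeneous relation $G(p_x,P_1,P_2)=0$. Let $D$ be the derivative of $G$ in its first argument, evaluated at $(p_x,P_1,P_2)$. Solve $G(\Pi,I_1,I_2)=0$ by the implicit function theorem. The series converges for small $e^{2x}$ wherever $D\neq0$. ∎

Suppose $U=\sum_f e^fA_f$, with algebraic $A_f$ and algebraic exponents $f$ that are distinct modulo constants. Call a term *extreme* if, modulo constants, $jf$ is a sum of $j$ exponents only when all of them equal $f$.

**Lemma 2.** *If $U$ is integrable, so is every constant multiple of an extreme term, with the same $P_1,P_2$.*

*Proof.* By (F2), we may extract the coefficient of $e^{jf}$ from each equation of degree $j$ in $U$. ∎

### 3.2 The form of the potential

**Proposition 3.** *An integrable $U$ is an exponential polynomial.*

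*Proof.* Since $\dot p_x=-2W$, the function $S=\Pi_1/2$ satisfies $L_1S=U$. Put
$$
p=(-1,\mathbf e),\qquad \mathbf e=(\cos\theta,\sin\theta),\qquad t=\varphi\cdot\mathbf e,\qquad s=\varphi\cdot\partial_\theta\mathbf e .
$$
In the variables $(t,s,\theta)$ we have $L_1=\partial_t+2$. Because $S$ has degree $-1$ in $p$, the form $S\,d\theta$ is a meromorphic differential on the Riemann sphere with coordinate $e^{i\theta}$.

Its poles lie on $D=0$. For $\varphi$ in a small ball, each pole is either *fixed* or *moving*. A moving pole $\theta_j(\varphi)$ solves $s=h_j(\theta)$, with $h_j$ algebraic in $e^{i\theta}$. Let $g_j(\varphi)$ be the residue at the pole $j$. Then $\sum_j g_j=0$.

**Step 1: residues at moving poles.** Since $\partial_t(e^{2t}S)$ is regular, the polar part of $S$ is
$$
e^{-2t}\sum_{l=1}^nf_l(\theta)\,\big(s-h_j(\theta)\big)^{-l},\qquad f_n\neq0 .
$$
Put $T_j=\varphi\cdot\mathbf e(\theta_j)$, $r=T_j+h_j'$ and $R_j=h_j+h_j''$. For $\theta=\theta_j+\chi$ we have
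$$
t=T_j\cos\chi+h_j(\theta_j)\sin\chi,\qquad s-h_j(\theta)=-r\sin\chi-\tfrac12R_j\chi^2+O(\chi^3),
$$
and the last remainder does not depend on $r$. Hence $e^{2T_j}g_j$ is a polynomial in $1/r$ whose coefficients are functions of $\theta_j$. The term $f_l$ contributes powers up to $r^{1-2l}$, and its top coefficient is a nonzero constant times $f_lR_j^{\,l-1}$. In particular, $g_j\ne0$ if $R_j\not\equiv0$.

**Step 2: which residues can cancel.** Let $Y_j$ be the operator $L_1$ evaluated at the pole $j$. Its kernel consists of the functions $e^{-2T_j}f(\eta_j)$, where $\eta_j$ labels the lines along which $Y_j$ differentiates. For a moving pole, $\eta_j=\theta_j$. For a fixed pole, $\eta_j$ is a linear form. At $e^{i\theta}=0,\infty$ we have $T_j=0$ and $\eta_j=y\pm iz$.

Let $\mathcal E_j$ be the span of this kernel over the algebraic functions. It is closed under differentiation and contains $g_j$. For a fixed pole, the latter holds because a power of $Y_j$ annihilates $g_j$. We claim:

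> $(*)$ Let $M$ be a space of functions closed under differential operators with algebraic coefficients. If $M$ meets a sum of spaces $\mathcal E_i$ non-trivially, then it meets one of them non-trivially.

To see this, take a nonzero $g=\sum\gamma_i\in M$, with $\gamma_i\in\mathcal E_i$ and as few terms as possible. Write $\gamma_1=e^{-2T_1}\sum_l a_l\,F_l(\eta_1)$ with as few algebraic $a_l$ as possible. The Wronskian of the $a_l$ along the lines gives an ordinary differential operator in $Y_1$. It annihilates $\gamma_1$, and its kernel lies in $\mathcal E_1$. By minimality it annihilates $g$, so $g\in\mathcal E_1$.

Now suppose that $\mathcal E_1\cap\mathcal E_2\neq0$ and that the pole 1 moves. Put $\Delta=T_2-T_1$. If the two families of lines coincided, with opposite orientations, then $e^{2\Delta}=e^{-4T_1}$ would be algebraic along each line, which is false. So $(\theta_1,\eta_2)$ are coordinates.

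As $\theta_1$ varies, the functions $e^{2\Delta(\theta_1,\cdot)}$ stay in a space of finite dimension over the algebraic functions. By (F2), $\partial_{\eta_2}\Delta$ does not depend on $\theta_1$.

If the pole 2 is fixed, this derivative is $\pm\tan\frac{\theta_1-\theta_2}2$ or $-e^{\mp i\theta_1}$, a contradiction. So the pole 2 moves. With $\chi=\theta_2-\theta_1$ we find $\Delta=(h_1+h_2)\tan\frac\chi2$, and the condition becomes
$$
h_1'-h_2'=(h_1+h_2)\tan\tfrac\chi2. \tag{2}
$$
Applying $\partial_{\theta_1}-\partial_{\theta_2}$ and using (2) gives $R_1(\theta_1)+R_2(\theta_2)=0$. So $R_1=R$ is constant. After a translation of $\varphi$ we have $h_1=R$, and then (2) gives $h_2=-R$. Independence of $\theta_1,\theta_2$ requires $R\neq0$. Moreover
$$
T_1=T_2=-\rho,\qquad \rho=-R\cot\tfrac\chi2,\qquad \rho^2=y^2+z^2-R^2 .
$$
The two poles are thus the two tangents from $\varphi$ to a circle, and each determines the other.

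We now apply $(*)$ to the relation $\sum g_j=0$.

- A moving pole with $R_j\not\equiv0$ belongs to such a pair. Applying $(*)$ to $\mathcal E_1+\mathcal E_2$, and then to the space it would meet, shows that $g_1+g_2=0$.
- A moving pole with $R_j\equiv0$ has no partner, so $g_j=0$. Its lines pass through one point. We treat that point as a circle with $R=0$, and again write $T_j=-\rho$.

**Step 3: splitting the potential.** Each pair, and each moving pole with $R=0$, has total residue zero. Its polar parts therefore belong to a unique differential $S_\rho\,d\theta$ with no other poles. The function $U_\rho=L_1S_\rho$ has no poles in $\theta$, so it depends on $\varphi$ only. This gives
$$
U=U_0+\sum_\rho U_\rho,\qquad L_1N_0=D_0(p)\,U_0,
$$
where $N_0/D_0$ carries the fixed poles.

The last equation is a system with constant coefficients for $(N_0,U_0)$. Its symbol is injective unless $\langle(2,\xi),p\rangle$ divides $D_0$ on the cone. This happens for finitely many $\xi$. By (F1), $U_0$ is an exponential polynomial. It remains to exclude the terms $U_\rho$, and we first find their form.

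*Case $R\neq0$.* The relation $g_1+g_2=0$ equates two polynomials in $1/\rho$. The coefficients of one depend on $\theta_1$, and those of the other on $\theta_2$. Fixing several values of $\theta_2$ shows that the first coefficients are rational in $e^{i\theta_1}$, and symmetrically for the second. By the triangular relation of Step 1, the $f_l$ are rational as well. So $e^{-2\rho}U_\rho$ is rational in $(y,z,\rho)$.

The residue theorem gives, near a generic point of the circle,
$$
S_\rho(\theta)=\tfrac12\Big(\cot\tfrac{\theta-\theta_1}2-\cot\tfrac{\theta-\theta_2}2\Big)g_1+O(\rho^{2-2n}).
$$
On the circle $\theta_2=\theta_1+\pi$, so the bracket is nonzero. Therefore $U_\rho$ has a pole of order exactly $2n+1$ at $\rho=0$.

*Case $R=0$.* Put $w=y+iz$ and $\bar w=y-iz$. One solution is
$$
S_*=\frac{e^{2\rho}}{\rho(\rho+t)},\qquad U_*=\frac1\rho\,\partial_\rho\frac{e^{2\rho}}\rho .
$$
The condition $g_j=0$ implies $\operatorname{Res}_{\chi=0}f_n(\theta+\chi)\sin^{-n}\chi=0$. This is a linear differential equation of order $n-1$ for $f_n$. The derivatives $\partial_w^{\,l}\partial_{\bar w}^{\,n-2-l}S_*$, with $0\le l\le n-2$, supply $n-1$ independent solutions $f_n\propto e^{i(n-2-2l)\theta}$. By induction on $n$, we get $U_\rho=Q(\partial_w,\partial_{\bar w})U_*$ for a nonzero polynomial $Q$.

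In both cases $U_\rho$ is $e^{2\rho}$ times an algebraic function. The radicals $\rho$ of distinct circles are linearly independent modulo affine functions. So $U_\rho$ is extreme, and by Lemma 2 we may assume $U=U_\rho$.

**Step 4: a second-order obstruction.** Split $U$ into its even and odd parts in $\rho$. Along a line, $\rho^2=t^2-\eta^2$ with $\eta^2=R^2-s^2$. Note that
$$
\kappa_l:=\operatorname{Res}_{t=1}(t^2-1)^{-l}=2^{1-2l}\binom{-l}{l-1}\neq0\qquad(l\ge1).
$$

The even part of $U$ is regular at generic points of $\rho=0$. For $R=0$ this is explicit. For $R\ne0$, a pole $\rho^{-2l}$ would give a residue of size $\kappa_l\eta^{1-2l}$ on nearly tangent lines. But $e^{2t}U=\partial_t(e^{2t}S)$ has no residues.

Replace $W$ by $\varepsilon W$ and perturb a generic null line, $q=q_0+\varepsilon q_1+\dots$, so that $\ddot q_1=-dW$. Continue the solution twice around the point $t=\eta$. Since the even part is regular, $q_1$ returns to its initial value. Conservation of $\Pi$ then forces $p_x$ to return up to $O(\varepsilon^3)$. The change of $p_x$ at second order is
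$$
-2\oint dW(q_1)\,dt=-2\oint\langle\dot q_1,\dot q_1\rangle\,dt .
$$
Therefore
$$
\operatorname{Res}_{t=\eta}\langle\Gamma,\Gamma\rangle=0, \tag{3}
$$
where $\Gamma$ is the antiderivative of $dW_{\rm odd}$ along the line that contains only half-integer powers.

*Case $R\neq0$.* Let $\eta\to0$ and rescale $t$ by $\eta$. Put $\nu=n+\frac12$. To leading order, $\Gamma$ is a non-null constant vector times $\Phi=\int(t^2-1)^{-\nu-1}dt$. Two integrations by parts give
$$
\operatorname{Res}\Phi^2=-2\operatorname{Res}\,t\Phi\Phi'=-\kappa_{2\nu+1}/\nu\neq0 ,
$$
which contradicts (3).

*Case $R=0$.* Shrink $\varphi$ towards the centre, and then rescale $w\to\lambda w$, $\bar w\to\bar w/\lambda$ with $\lambda\to\infty$. This isolates one monomial $w^{-\mu}\bar w^{-\nu}$, with $\mu,\nu\in\{\frac32,\frac52,\dots\}$. Parametrize the line so that $w\propto t$ and $\bar w\propto1-t$. Put $v=t^{-\mu}(1-t)^{-\nu}$, $\Phi=\int v\,dt$ and $c=\mu+\nu-1$. Up to constant factors,
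$$
\Gamma_w=c\Phi-(1-t)v,\qquad \Gamma_{\bar w}=c\Phi+tv .
$$
The identity $(t(1-t)v)'=(1-\mu+(c-1)t)\,v$ gives $\operatorname{Res}\,t(1-t)v^2=\frac{c-1}2\operatorname{Res}\Phi^2$ at $t=0$. Hence
$$
\operatorname{Res}\Gamma_w\Gamma_{\bar w}=c(c-1)\operatorname{Res}\Phi^2-\operatorname{Res}\,t(1-t)v^2=(2c-1)\binom{2\mu+2\nu-4}{2\mu-2}\neq0 .
$$
This also contradicts (3), so $U=U_0$. ∎

### 3.3 Classification of the exponents

We can now write $W=\sum_kA_k(\varphi)e^{k\cdot q}$, with nonzero polynomials $A_k$ and $k_x=2$. A *vertex* is a vertex of the convex hull of the exponents in $\mathbb C^3=\mathbb R^6$. Its term is extreme.

**Lemma 4.** *Let $k$ be a vertex and $k'$ another exponent.*

- *(a) $\langle k,k'\rangle=-\frac l2\langle k,k\rangle$ for some integer $l\ge0$.*
- *(b) If $\langle k,k\rangle\neq0$, then $A_k$ is constant, and $P_1,P_2$ are invariant under the reflection $s_k$ along $k$.*
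- *(c) If $k$ is non-null, $k$ and $k'$ are the only exponents, and $\langle k,k'\rangle=0$, then $\langle k,dA_{k'}\rangle=0$.*

*Proof.* For null $p$, the Hamilton–Jacobi equation has a unique formal solution
$$
\mathcal S=p\cdot q+\sum_\mu\mathcal S_\mu e^{\mu\cdot q}.
$$
Here $\mu$ runs over sums of exponents, and $\mathcal S_\mu$ is polynomial in $\varphi$ and rational in $p$, with poles independent of $\varphi$.

We have $\Pi(q,d\mathcal S)=p_x$. Indeed, the first term of the difference would be annihilated by some $L_j$ with $j\geq1$, which is impossible for exponentials with rational coefficients. This identity expresses $\mu_x\mathcal S_\mu$ through terms of lower order and the $\Pi_j$. So all poles of all $\mathcal S_\mu$ lie in the **finite** set of null directions on which $D$ vanishes identically in $\varphi$.

(a) Suppose first that $k'-k$ is not a sum of two or more differences $k''-k$. Then $\mathcal S_{jk+k'}$ involves only $k$ and $k'$, and it is linear in $A_{k'}$. Its part of highest degree in $\varphi$ can be computed as if $A_k$ and $A_{k'}$ were constant.

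Put $u=\langle k,p\rangle$, $u'=\langle k',p\rangle$ and $n=\frac12\langle k,k\rangle$. For the term $k$ alone, $d\mathcal S=p+fk$ with $f(u+nf)=-A_ke^{k\cdot q}$. The correction $A_{k'}e^{k'\cdot q}\Psi(f)$ obeys
$$
f(u+nf)\Psi'+\big(u'+f\langle k,k'\rangle\big)\Psi=-1 .
$$
The coefficient of $f^j$ in $\Psi$ is therefore
$$
(-1)^{j+1}\,\frac{\prod_{l=0}^{j-1}\big(\langle k,k'\rangle+ln\big)}{u'(u'+u)\cdots(u'+ju)} . \tag{4}
$$
The ratio $u'/u$ is not constant on the cone. Unless a factor of the numerator vanishes, (4) has poles in infinitely many directions. This proves (a) for such $k'$.

In general $k'-k=\sum_{i=1}^r(k_i-k)$, with each $k_i$ of the kind just treated. Then $\langle k,k'\rangle=\sum_i\langle k,k_i\rangle-(r-1)\langle k,k\rangle$, and (a) follows.

(b) By Lemma 2, take $W=Ae^{k\cdot q}$, and eliminate $e^{k\cdot q}=-\langle p,p\rangle/2A$. Then $\Pi$ is an algebraic function of $(\varphi,p)$, annihilated by
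$$
\mathbf p\cdot\nabla+\tfrac12\langle p,p\rangle\,K\cdot\partial_p,\qquad K=k+d\ln A .
$$
Expand $\Pi=\sum_j\Pi^{(j)}$ for large $\varphi$, with $\Pi^{(j)}$ homogeneous of degree $-j$ in $\varphi$. By (F3), all terms are algebraic.

The first two terms are those of the solution for constant $K$. That solution is $p_x+2\lambda$, where $\lambda$ is the root of $\langle p+\lambda K,p+\lambda K\rangle=0$ that vanishes on the cone. Continue to the other root, which equals $-2\langle K,p\rangle/\langle K,K\rangle$ on the cone. On this branch and on the cone,
$$
\Pi^{(1)}=-\frac4{\langle k,k\rangle}\sum_i n_i\frac{\ell_i(s_kp)}{\ell_i(\varphi)},
$$
where $\prod\ell_i^{n_i}$ is the part of $A$ of highest degree, factored into linear forms.

At the next order, $\Pi^{(2)}$ acquires a term $\ln\langle p,p\rangle$ unless $\mathbf p\cdot\nabla\Pi^{(1)}=0$ on the cone. This would require $\ell_i(p)\,\ell_i(s_kp)\equiv0$ for each factor, which is impossible. So $A$ is constant.

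For $W=ce^{k\cdot q}$, a generic trajectory has $e^{k\cdot q}\propto\operatorname{sech}^2(u\tau/2)$. Its two asymptotic null lines are mirror images in a plane $k\cdot q=\text{const}$, and each $P_i$ takes the same value on both. Since $c$ is arbitrary, we can choose the plane to be $k\cdot q=0$.

(c) Now $A_k$ is constant by (b). So (4) is exact if we replace $k'$ by $k'+(0,\nabla)$ and let the result act on $A_{k'}$. The factor $l=0$ produces $\langle k,dA_{k'}\rangle$, and the other factors of the numerator are invertible on polynomials. If $\langle k,dA_{k'}\rangle\ne0$, its part of highest degree again has infinitely many poles. ∎

**All vertices are non-null.** With one vertex we have (T) with $r=1$, so assume there are at least two. Let $g$ belong to the group generated by their reflections. By Lemma 4(b), $G((gp)_x,P_1,P_2)=0$, so the orbit of the linear form $p_x$ is finite. This orbit spans a space containing all the forms $\langle k,p\rangle$, so the span has dimension at least two. At most two orthogonal maps fix such a space pointwise. Hence the group is finite.

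A finite group preserves a real form of $\mathbb C^3$ on which the metric is positive definite. Each vertex is a complex multiple of a vector in that real form. Divide the vertices into the connected components of the non-orthogonality graph. By Lemma 4(a), the vertices of one component become real after division by a common factor.

They then make non-acute angles and lie in an open half-space, because $k_x=2$. So they are linearly independent, and their Cartan integers form a Cartan matrix of finite type [19, §§10–11].

Any other exponent would be a convex combination of vertices. By positive definiteness, it would have a positive Cartan integer with some vertex, contrary to Lemma 4(a). So $W$ is of type (T).

**Some vertex is null.** Rotate it to $(2,2,0)$. By Lemma 4(a), every exponent has the form $(2,2,2b)$. If there is a second exponent, there is a second vertex, with $b\neq0$. A third exponent would have $b'/b<0$ by Lemma 4(a), which is impossible because $b=0$ is a vertex. Using parts (b) and (c) of the lemma, we obtain
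$$
U=e^{2y}A(y,z)\qquad\text{or}\qquad U=e^{2y}\big(A(z-by)+c_2e^{2bz}\big). \tag{5}
$$
In both cases $e^{2y}A$ is itself integrable, by Lemma 2.

### 3.4 Potentials of critical slope

Let $W=EA$, with $E=e^{2x+2y}$ and $u=2(p_y-p_x)$. On the constraint,
$$
\dot E=uE,\qquad \dot u=-2EA_y,\qquad \dot y=\frac u4-\frac{p_z^2+2EA}u,\qquad \dot z=p_z,\qquad \dot p_z=-EA_z . \tag{6}
$$
There are unique conserved series $\hat u=u+O(E)$ and $\hat p=p_z+O(E)$ with coefficients polynomial in $y,z,p_z,1/u$. By uniqueness,
$$
\Pi=-\hat u/4-\hat p^2/\hat u .
$$
By Lemma 1, this is an algebraic function of the variables in (6).

**Lemma 5.** *Let $y^mz^n$ be the monomial with the largest $m$ in the part of $A$ of highest weight. Then $n\le1$. If $n=0$, then $m\le1$.*

*Proof that $n\le1$.* Substitute
$$
(y,z,p_z,E)\to(\varepsilon^{-2}y,\ \varepsilon^{-1}z,\ \varepsilon^{-1}p_z,\ \varepsilon^{2m+n-2}E)
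$$
and let $\varepsilon\to0$. Then do the same with $(y,E)\to(y/\varepsilon,\varepsilon^mE)$. In the limit $u$ and $y$ are constant. After normalization, the flow is $X=X_1+E\partial_E$, where $X_1=p_z\partial_z-Ez^{n-1}\partial_{p_z}$. By (F3), $\hat p$ is an algebraic integral of $X$.

Suppose $n\ge2$. A level set of $\hat p$ gives an irreducible polynomial $\mathcal F$, not a multiple of $E$, with $X\mathcal F=\Lambda\mathcal F$. Give $z,p_z,E$ the degrees $0,1,2$. Then $\Lambda$ has degree at most one, so it does not involve $E$. Setting $E=0$ and comparing ordinary degrees in $z$ gives $\Lambda=0$.

The part of $\mathcal F$ of highest degree is thus a polynomial $\mathcal F_1(h,E)$, where $h=\frac12p_z^2+Ez^n/n$. Average the equation at the next degree over a closed complex orbit of $X_1$ with nonzero period. By the virial identity, the mean of $Ez^n/n$ is $2h/(n+2)$. Hence
$$
\Big(E\partial_E+\frac2{n+2}h\partial_h\Big)\mathcal F_1=0 .
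$$
So $\mathcal F_1$ is constant, and then so is $\mathcal F$, a contradiction.

*Proof that $m\le1$ when $n=0$.* Suppose $m\ge2$, and normalize
$$
A=y^m+y^{m-1}B_1(z)+y^{m-2}B_2(z)+\cdots,\qquad \deg B_j\le2j .
$$
Substitute $(y,E)\to(y/\varepsilon,\varepsilon^{m-1}E)$, and expand $\Pi=\sum\varepsilon^j\Pi^{(j)}$, and likewise $\hat u$ and $\hat p$. Each $\Pi^{(j)}$ is a polynomial in $(z,p_z)$ of degree at most $2j+2$. By (F3), its coefficients are algebraic in $(y,u,E)$.

At $\varepsilon=0$, the quantities $\alpha=u/y^m$ and $\sigma=y^{m+1}+2(m+1)E/\alpha^2$ are conserved. Hence $\hat u^{(0)}=\alpha y_0^m$, where $y_0^{m+1}=\sigma$ and $y_0=y+O(E)$. A term $\varepsilon g$ in $\dot y$ produces the correction determined by
$$
\frac{d\hat u^{(1)}}{dy}\bigg|_{\alpha,\sigma}=\frac{m(m-1)\,\hat u^{(0)}g}{\alpha\sigma y},\qquad \hat u^{(1)}\big|_{y=y_0}=0 . \tag{7}
$$

Now pass to a conjugate branch of all the coefficients, with $y_0=\zeta y+O(E)$ and $\zeta=e^{2\pi i/(m+1)}$. The conjugate series is still conserved. Its Puiseux expansion has no negative powers of $E$. Indeed, the coefficient of a first such power $E^\lambda$ would be a polynomial annihilated by $\lambda u+p_z\partial_z$.

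Let $f_j$ be the value of the conjugate of $\Pi^{(j)}$ at $E=0$. It is homogeneous of degree $-j$ in $y$, and
$$
p_z\,\partial_zf_{j+1}=\big(p_z^2/u-u/4\big)\,\partial_yf_j .
$$
So $\partial_zf_1=0$, and $p_z^j\partial_z^jf_{j+1}=(p_z^2/u-u/4)^j\partial_y^jf_1$ for all $j$. Every power of $p_z$ therefore divides $f_1$, which gives
$$
f_1=0 . \tag{8}
$$

We show that (8) fails. After translations, $B_1=\gamma z^2$ or $B_1=\gamma z$.

*Case $B_1=\gamma z^2$.* Restrict to $z=p_z=0$. There $\Pi^{(1)}=-\hat u^{(1)}/4$ and $g=u/4$. Equation (7) gives $\hat u^{(1)}=(m-1)\hat u^{(0)}(y^m-y_0^m)/4\sigma$. Since $\zeta^m\ne1$, this contradicts (8).

*Case $B_1=\gamma z$.* Replace $y$ by $y+\gamma z/m$, and put $\pi=p_z-\gamma u/2m$. This does not change $f_1$, because $f_0$ is independent of $y$. Now
$$
A=y^m+y^{m-2}B(z)+\cdots,\qquad \dot\pi=-\varepsilon Ey^{m-2}B'(z)+O(\varepsilon^2),\qquad g=Cu-\pi^2/u,
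$$
with $C=\frac14(1+\gamma^2/m^2)$. If $\hat\pi=\pi+\varepsilon\hat\pi^{(1)}+\cdots$ is the corresponding conserved series, then
$$
\Pi^{(1)}=\Big(\frac{\pi^2}{(\hat u^{(0)})^2}-C\Big)\hat u^{(1)}-\Big(\frac{2\pi}{\hat u^{(0)}}+\frac\gamma m\Big)\hat\pi^{(1)} .
$$
If $B'$ is not constant, the highest power of $z$ in $\Pi^{(1)}$ comes from $\hat\pi^{(1)}$. Its coefficient is a nonzero multiple of $y^{m-1}-y_0^{m-1}$. If $B'$ is constant, (7) shows that the coefficient of $\pi^4$ is a nonzero multiple of $y^{-m}-y_0^{-m}$. Since $\zeta^{m-1}\neq1$ and $\zeta^m\neq1$, both possibilities contradict (8). ∎

In the second case of (5) we have $n=0$, so $A$ is affine and $U$ is of type (C2).

In the first case, Lemma 5 leaves three possibilities: $U$ is exceptional, or $A$ is affine, which is (C1), or $A=c(y+\gamma z^2)$ with $\gamma\ne0$ after a translation.

For the last possibility, absorb $c$ into $E$. Then $\hat u^2=\kappa^2:=u^2+4E$. In the variable $\xi=u/\kappa$, the equation $\ddot z=-2\gamma Ez$ is Legendre's equation with $\nu(\nu+1)=2\gamma$. Hence
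$$
\hat p=\mathsf P_\nu(\xi)\,p_z+\frac{2E}\kappa\,\mathsf P_\nu'(\xi)\,z . \tag{9}
$$
Since $\Pi$ and $\hat u$ are algebraic, so is $\hat p$. The Legendre function $\mathsf P_\nu$ has a logarithmic singularity at $\xi=-1$ unless $\nu$ is an integer. This gives (C3), and completes the proof of necessity.

## 4. Exact and analytic solutions

It remains to show that every potential on the list is integrable.

### 4.1 Toda potentials

An open Toda lattice of finite type has commuting integrals that are polynomial in $p$ and in the $e^{k_i\cdot q}$. Their leading terms generate the invariants of the Weyl group [12,13].

Apply this to each simple component of (T), and add the momenta orthogonal to all the $k_i$. The three leading terms have no common zero except $p=0$. So two of them are independent on the null cone, and (T) is integrable.

For example,
$$
U=e^{2\lambda y}\big(c_1e^{2\mu z}+c_2e^{-2\mu z}\big)+c_3e^{2y/\lambda},\qquad \mu^2=3(\lambda^2-1)\neq0,\quad \lambda\ne0,
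$$
is of type $A_2\times A_1$. For $c_1c_2c_3\ne0$ it lies outside all seven families of [1].

### 4.2 The families (C1) and (C2)

The two laws for each family are listed in the table of Section 5. Their conservation follows by direct differentiation. Their leading terms are independent and depend only on $p$, so the laws commute.

### 4.3 Analytic solution for the Legendre family

For (C3), put $E=ce^{2x+2y}$. By (9), two commuting laws are
$$
I_1=\kappa^2=u^2+4E,\qquad I_2=\kappa^n\mathsf P_n(u/\kappa)\,p_z+2E\kappa^{n-1}\mathsf P_n'(u/\kappa)\,z .
$$
The parity of $\mathsf P_n$ makes $I_2$ a polynomial, of degree $n+1$ in the momenta. For $n=1$ it is $up_z+2Ez$, and for $n=2$ it is $(u^2-2E)p_z+6Euz$. This completes the proof of the Theorem. ∎

No bound on the degree covers this whole family. By Section 3.1, the values of $\gamma$ for which $e^{2y}(y+\gamma z^2)$ is integrable with laws of degree at most $M$ form a constructible subset of $\mathbb C$. By the Theorem this set is countable, so it is finite.

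The field equations can be solved in elementary functions. From (6),
$$
\frac{d}{d\tau}\big(yu+zp_z-2p_x\big)=\frac{u^2}4=\frac{\kappa^2}4+\frac{\dot u}2 .
$$
With $\xi=-\tanh(\kappa\tau/2)$, the general solution for $\kappa\ne0$ is therefore
$$
u=\kappa\xi,\qquad E=\tfrac14\kappa^2(1-\xi^2),\qquad z=C_1\mathsf P_n(\xi)+C_2\mathsf Q_n(\xi),
$$
$$
y=\frac u{\kappa^2}\Big(\frac{\kappa^2\tau}4+C_3-z\dot z\Big)-\frac2{\kappa^2}\Big(\dot z^2+n(n+1)Ez^2\Big),\qquad a^6=\frac Ec\,e^{-2y}.
$$
Here $\mathsf Q_n$ is the Legendre function of the second kind, and cosmic time is $\int Fa^3\,d\tau$. For canonical fields and $c>0$, the potential is real and bounded below.

## 5. Conclusions

Integrability of the two-field scalar-torsion model depends only on $U=\frac34F^2V$, and it forces $U$ to be an exponential polynomial. The integrable potentials are collected below, with $u=2(p_y-p_x)$ and $E=e^{2x+2y}$.

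| Type | $U$ | Conservation laws |
|---|---|---|
| (T) | open Toda, rank at most 3 | Toda integrals |
| (C1) | $e^{2y}(c_0+c_1y+c_2z)$ | $u^2+4c_1E$, together with $c_2u-2c_1p_z$ if $c_1\ne0$, or $up_z+c_2E$ if $c_1=0$ |
| (C2) | $e^{2y}\big(c_0+c_1(z-by)+c_2e^{2bz}\big)$ | $u^2-4bc_1E$ and $(u+2bp_z)^2+8b^2c_2Ee^{2bz}$ |
| (C3) | $ce^{2y}\big(y+\frac12n(n+1)z^2\big)$ | $I_1$ and $I_2$ of Section 4.3, of degrees $2$ and $n+1$ |

The integrability of Toda cosmologies was known [3,11], and (C1) and (C2) have one-field relatives in [3,4]. To our knowledge, the family (C3) and the necessity of the list are new. The list is complete for potentials bounded below, and it decides integrability in all degrees for every family of [1]. Setting $F=1$ gives the same classification for two minimally coupled fields with constant kinetic matrix in General Relativity.

Two questions remain open. We have not decided whether any exceptional potential is integrable; the simplest is $e^{2y}(yz+cz^3)$. We have also not treated conservation laws whose coefficients contain $\ln a$.
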